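\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\vol}{vol}

\title[Counting automorphisms of K3 surfaces]{Counting automorphisms of K3 surfaces: entropy, Salem polynomials and Seifert forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
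We count automorphisms of K3 surfaces with positive entropy at most $h$, up to deformation. For projective surfaces with Picard number $\rho\geq 4$, the number of symplectic or anti-symplectic automorphisms with Salem polynomial of degree $\rho$ is asymptotic to a multiple of $e^{(\rho-1)h}/h$ if $\rho\leq 18$, and of $e^{39h/2}/h$ if $\rho=20$. The number of all automorphisms of all complex K3 surfaces is asymptotic to $19e^{20h}/(20h)$. All error terms save a power.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex K3 surface with holomorphic $2$-form $\omega_X$ and Picard lattice $S_X$. The topological entropy of $\varphi\in\Aut(X)$ is $\log\lambda$, where $\lambda$ is the spectral radius of $\varphi^*$ on $H^2(X,\Z)$. If $\lambda>1$, then $\lambda$ is a Salem number (we allow degree $2$), and its minimal polynomial is called the Salem polynomial of $\varphi$.

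Much work has gone into deciding which Salem numbers occur \cite{M1,GM,M2,BT,Br,Ba}. For projective $X$ with Picard number $2$, this was settled by Hashimoto, Keum and Lee \cite{HKL} when $\varphi^*\omega_X=\varepsilon\omega_X$ with $\varepsilon=\pm1$, and by Takada \cite{T} in the remaining cases. In \cite{HKL} the automorphisms are matched with solutions of the Pell equation $\alpha^2-D\beta^2=4\varepsilon$, and it is observed that each Salem polynomial belongs to finitely many deformation classes of pairs $(X,\varphi)$.

In the present paper we determine how many automorphisms there are. Let $N(h)$ be the number of deformation classes of pairs $(X,\varphi)$ with $0<\log\lambda\leq h$. Let $N_{\rho,\varepsilon}(h)$ be the number of those classes which contain a pair such that $X$ is projective with Picard number $\rho$, $\varphi^*\omega_X=\varepsilon\omega_X$, and $\lambda$ has degree $\rho$. Thus \cite{HKL} concerns the case $\rho=2$. Put $\Li(x)=\int_2^x dy/\log y$.

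\begin{mainthm}
There is $\kappa>0$ such that the following hold as $h\to\infty$.
\begin{enumerate}
\item
Let $\rho$ be even, $4\leq\rho\leq20$, and $\varepsilon\in\{\pm1\}$. There is $c_{\rho,\varepsilon}>0$ such that
\[
 N_{\rho,\varepsilon}(h)=c_{\rho,\varepsilon}\Li(e^{dh})+O(e^{(d-\kappa)h}),
 \qquad
 d=\begin{cases}\rho-1&\text{if }\rho\leq18,\\ 39/2&\text{if }\rho=20.\end{cases}
\]
\item
We have
\[
 N(h)=19\Li(e^{20h})+O(e^{(20-\kappa)h}).
\]
Up to an error of the same size, the non-projective surfaces with Picard number $0$ contribute $10\Li(e^{20h})$, and those with Picard number $2$ contribute $9\Li(e^{20h})$.
\end{enumerate}
\end{mainthm}

\begin{remark}
(i) In (1), the Pell equation is replaced by the equation $\det V=\varepsilon$ for a Seifert matrix $V$, that is, an integer matrix such that $V+V^T$ is a Gram matrix of a finite index sublattice of $S_X$. For $\rho=2$ this is the Pell equation with $\beta=1$, and counting automorphisms is a class number average of the classical kind studied by Sarnak \cite{S}.

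(ii) We do not evaluate $c_{\rho,\varepsilon}$. We also do not obtain an asymptotic formula for the number of all projective classes. Main Theorem shows that this number is at least of order $e^{39h/2}/h$ and at most of order $e^{(20-\kappa)h}$.
\end{remark}

Part (2) is an analogue for K3 surfaces of the count of pseudo-Anosov classes by Eskin and Mirzakhani \cite{EMi}. Both parts are reduced to counting conjugacy classes, along a singular direction, in non-uniform lattices of higher rank. Prime geodesic theorems in higher rank were proved by Deitmar \cite{D} for uniform lattices and by Deitmar and Hoffmann \cite{DH} for $SL_3(\Z)$; see also Dang and Li \cite{DL}.

We use three known methods. The first is Margulis' mixing argument, in the form of \cite{EMc}. The second is the method of Finis and Lapid \cite{FL} for controlling cusps, which we adapt to disconnected groups. The third is the link between rational singularities and $p$-adic densities \cite{AA,CGH}. It gives a uniform bound for class numbers, which we need because the automorphisms in (1) are spread over infinitely many Picard lattices.

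As an application, we extend (2) to non-projective hyperk\"ahler manifolds of any deformation type with $b_2\geq7$.

The paper is organized as follows. Section \ref{SECT_lat} treats lattices and Seifert forms, and Section \ref{SECT_conj} counts conjugacy classes. Section \ref{SECT_k3} relates these to K3 surfaces. Main Theorem is proved in Section \ref{SECT_proof}, and the applications are in Section \ref{SECT_app}.

Throughout, $h$ is large and $E=e^h$. We write $E^{o(1)}$ for a quantity which is $O(E^s)$ for every $s>0$. The letters $\kappa$ and $B$ denote small and large positive constants, which may change from line to line.

\section{Lattices}\label{SECT_lat}

For an even lattice $L$, let $L^*$ be the dual lattice and $A(L)=L^*/L$ the discriminant group with its quadratic form. A root is a vector of square $-2$. In this section we fix $\varepsilon=\pm1$ and $\rho=2n$ with $2\leq n\leq10$.

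A \emph{Salem lattice} is an even lattice $L$ of signature $(1,\rho-1)$ with an isometry $f$ such that the characteristic polynomial of $f$ is the minimal polynomial of a Salem number $\lambda$, and $f_0:=\varepsilon f$ acts trivially on $A(L)$. It is \emph{tight} if $(1-f_0)L^*=L$. Salem lattices are counted up to isomorphism. We put
\[
 D=|\det(1-f_0)|,\qquad V(x,y)=\langle x,(1-f_0)^{-1}y\rangle .
\]
Then $V(x,y)+V(y,x)=\langle x,y\rangle$, and $L$ is tight if and only if $V$ is integral and unimodular. This gives the classical dictionary with Seifert forms: tight Salem lattices correspond to the congruence classes of those $V\in GL_\rho(\Z)$ for which $V+V^T$ has signature $(1,\rho-1)$ and $f=-\varepsilon V^{-1}V^T$ has a Salem polynomial as characteristic polynomial.

The units of $\Q(\lambda)$ of norm $1$ over $\Q(\lambda+\lambda^{-1})$ form a group $\pm\lambda_1^\Z$ with $\lambda_1$ a Salem number. We call $\lambda$ \emph{primitive} if $\lambda=\lambda_1$. In that case $\Aut(L,f)=\pm f^\Z$. In general $\pm f^\Z$ has index $O(\log\lambda)$ in $\Aut(L,f)$.

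\begin{lemma}\label{LEM_tight}
Every even overlattice of a tight Salem lattice is a Salem lattice. Conversely, let $L$ be a Salem lattice. Then $D=k^2|\det L|$ for an integer $k\geq1$, the tight sublattices of $L$ have index $k$, and their number $\ell(L)$ is at least $k$.
\end{lemma}
\begin{proof}
If $L'\subset L$ with $L'$ tight, then $(1-f_0)L^*\subset L'\subset L$. This proves the first claim.

For a Salem lattice $L$, the form $V$ modulo $\Z$ is non-degenerate on $L/(1-f_0)L^*$. It is alternating, since $V(x,x)=x^2/2$. So this group is $H\oplus H^\vee$ with its standard form, for some group $H$ of order $k$. The tight sublattices correspond to the Lagrangian subgroups. These include the graphs of the symmetric maps $H\to H^\vee$, of which there are at least $k$.
\end{proof}

Let $m(L)$ be the number of isomorphism classes of triples consisting of an even lattice $T$ of signature $(2,20-\rho)$, a continuous choice of orientation of the positive planes in $T_\R$, and an anti-isometry $A(L)\to A(T)$. Let $u=u(D)$ be the largest divisor of $D$ composed of $2$ and of the primes $p$ with $p^2\mid D$. Let $\omega(u)$ denote the number of prime factors of $2u$.

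\begin{lemma}\label{LEM_m}
We have $m(L)\leq D^{o(1)}$ if $\rho\leq18$, and $m(L)\leq D^{1/2+o(1)}$ if $\rho=20$. Moreover
\[
 m(L)=\begin{cases}
 m_0&\text{if }\rho\leq18,\\
 m_0|\det L|^{1/2}\displaystyle\sum_{(j,2u)=1}\Bigl(\frac{-D}{j}\Bigr)\frac1j&\text{if }\rho=20\text{ and }D>3u,
 \end{cases}
\]
where $m_0\leq B^{\omega(u)}$ depends only on $u$ and on the lattices $L\otimes\Z_p$ with $p\mid2u$. If $u=1$, then $m(L)\geq1$, and for $\rho=20$ it is at least the class number of $\Q(\sqrt{-D})$.
\end{lemma}
\begin{proof}
We use \cite[\S\S1.9, 1.10]{N}. The existence of $T$ is a condition on $L\otimes\Z_p$ at the primes where $A(L)$ needs at least $22-\rho$ generators. These primes divide $u$. If $T$ exists, then $T\otimes\Z_p$ is determined by $L\otimes\Z_p$, and $O(T\otimes\Z_p)\to O(A(T)_p)$ is surjective. Let $K_p$ be its kernel. Then
\[
 m(L)=\#\Bigl(O^+(T_\Q)\backslash O(T\otimes\A_f)/\prod_pK_p\Bigr),
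\]
where $O^+$ preserves the orientation. For $p\nmid2u$, the group $A(T)_p$ has order $1$ or $p$.

Let $\rho\leq18$. By strong approximation, the determinant and the spinor norm identify this set with the quotient of the restricted product of the groups $\{\pm1\}\times\Q_p^\times/\Q_p^{\times2}$ by the images of $O^+(T_\Q)$ and of the $K_p$ (cf.\ \cite{MM}). The image of $O^+(T_\Q)$ is given by a sign condition. For $p\nmid2u$ the image of $K_p$ is that of $\{\pm1\}\times\Z_p^\times$. The claims follow.

Let $\rho=20$ and $F=\Q(\sqrt{-D})$. The map $z\mapsto z/\bar z$ identifies $F^\times/\Q^\times$ with $SO(T_\Q)$, and likewise locally. So $m(L)$ is $\prod_p[\{\pm1\}:\det K_p]$ times the class number of this torus at the level $\prod_p(K_p\cap SO)$. For $p\nmid2u$, the group $K_p$ contains a reflection, and $K_p\cap SO$ is the image of $(\mathcal O_F\otimes\Z_p)^\times$. For every $p$, it contains the image of the units of $\Z_p[\sqrt{-\det T}]$, since $\sqrt{-\det T}\cdot T^*=T$. This gives the upper bound.

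If $D>3u$, then $\mathcal O_F^\times=\{\pm1\}$, and $-1\notin K_p$ for $p\mid D/u$. Hence $m(L)$ is the class number of $F$ times local factors at the primes $p\mid 2u$. Dirichlet's class number formula gives the stated expression. Finally, if $u=1$, the description of $K_p\cap SO$ holds for $p=2$ as well.
\end{proof}

Write $\det(x-f_0)=x^nR(x+x^{-1})$ with
\begin{equation}\label{EQ_R}
 R(y)=(y-2)^n+\sum_{i<n}r_i(y-2)^i .
\end{equation}
If $\lambda\leq E$, then $r_i\ll E$ and $\disc R\ll E^{2n-2}$. We have $|r_0|=D$. We also have $R(-2)=(-1)^n\varepsilon\beta^2$, where $\beta$ is the Pfaffian of $V-V^T$ on a tight sublattice.

\begin{lemma}\label{LEM_class}
The number of tight Salem lattices with a given $\lambda\leq E$ is at most $E^{n-1/2+o(1)}$.
\end{lemma}
\begin{proof}
The group $SL_\rho$ acts by congruence on $\mathcal V=\{V\mid\det V=\varepsilon\}$. Tight Salem lattices give points of $\mathcal V$, since $\det(V+V^T)<0$ and $\det(1-f_0)$ has sign $-\varepsilon$. Consider the invariant map
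\[
 \chi=(r_1,\dots,r_{n-1},\beta)\colon\mathcal V\to\A^n .
\]
Over $\C$, two invertible matrices are congruent if and only if the matrices $V^{-1}V^T$ are similar. Hence each fiber of $\chi$ has finitely many orbits. If $R$ has distinct roots, different from $\pm2$, the fiber is a single orbit, because the two $SL_\rho$-orbits in the congruence class have opposite Pfaffians. By Zariski's main theorem, $\mathcal V/\!/SL_\rho\to\A^n$ is an open immersion.

If the orbit of $V$ is closed, its stabilizer is the fixed group of the semisimple automorphism $g\mapsto Vg^{-T}V^{-1}$. This group is connected and reductive \cite{St}, and the slice representation is its adjoint representation. By Luna's slice theorem, $\chi$ is locally an adjoint quotient map, up to smooth morphisms. So $\chi$ is flat, and its fibers are reduced with rational singularities \cite{Ko,He}.

For such a map between smooth irreducible varieties, each fiber of $\chi$ on $\mathcal V(\Z/p^j)$ has at most
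\begin{equation}\label{EQ_FRS}
 Bp^{j(\dim\mathcal V-n)}
\end{equation}
points, with $B$ independent of $p$, $j$ and the fiber. This is \cite[Theorem A]{CGH} for large $p$, and follows from \cite[Theorem 3.4]{AA} for each remaining $p$.

The number $\lambda$ determines two fibers of $\chi$. Let $\mathcal F$ be one of them, with its Gelfand--Leray form $\omega_{\mathcal F}$. It is homogeneous, and the stabilizer $\T$ is the norm one torus of $\Q(\lambda)/\Q(\lambda+\lambda^{-1})$. Let $\omega_\T=\omega_{SL_\rho}/\omega_{\mathcal F}$, and let $\mathcal L=\prod_p\mathcal L_p$ be the $L$-function of this quadratic extension. The torus $\T$ has Tamagawa number $2$. By the Hasse norm theorem, at most $2^n$ rational orbits lie in one $SL_\rho(\A_f)$-orbit. Siegel's mass formula therefore gives
\[
 \sum_{V\in SL_\rho(\Z)\backslash\mathcal F(\Z)}\vol_{\omega_\T}\bigl(\Aut(V)\backslash\T(\R)\bigr)
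 \ll \mathcal L(1)\prod_p\frac{\vol\mathcal F(\Z_p)}{\mathcal L_p(1)\vol SL_\rho(\Z_p)} .
\]
By Lang's theorem, the factor at $p$ is $1$ unless $p$ divides a fixed integer times $R(2)R(-2)\disc R$. The other factors are bounded by \eqref{EQ_FRS}. Since $\mathcal L(1)\ll h^B$, the right side is $E^{o(1)}$.

To compute $\omega_\T$, write $V$ over $\C$ as a sum of blocks $\left(\begin{smallmatrix}0&z_i\\-z_i^{-1}&0\end{smallmatrix}\right)$. Then $f_0$ has eigenvalues $z_i^{\pm2}$, and $\beta$ is a constant times $\prod(z_i+z_i^{-1})$. The operator $\xi\mapsto\xi+V\xi^TV^{-1}$ on $\mathfrak{sl}_\rho/\operatorname{Lie}\T$ has determinant $\pm2^{n-1}R(2)\disc R$. The Jacobian of $\chi$ with respect to the $\log z_i$ is a constant times the square root of $R(2)\disc R$. Hence
\[
 \omega_\T=\text{const}\cdot(R(2)\disc R)^{-1/2}\prod dz_i/z_i .
\]
As $\log\lambda_1\gg1$, each term of the mass is $\gg E^{1/2-n}$.
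\end{proof}

\begin{lemma}\label{LEM_sums}
Consider the tight Salem lattices $L'$ with $\lambda\leq E$.
\begin{enumerate}
\item At most $E^{\rho-2+o(1)}$ of them have a given $D$, and at most $E^{\rho-3/2+o(1)}$ have non-primitive $\lambda$.
\item The number of pairs $(L',L)$, with $L$ an even overlattice of $L'$, is at most $E^{\rho-1+o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomial $R$ is determined by $r_0,\dots,r_{n-2}$ and $\beta\ll E^{1/2}$. There are $O(E^{n/2})$ non-primitive $\lambda$. So (1) follows from Lemma \ref{LEM_class}.

For (2), write $A(L')\cong\operatorname{coker}(1-f_0)=\bigoplus_{i=1}^\rho\Z/d_i$ with $d_{i+1}\mid d_i$, and put $D_j=\prod_{i>j}d_i$. Then $D_j$ divides the minors of $1-f_0$ of size $\rho-j$. So it divides the coefficient of $(x-1)^j$ in $\det(x-f_0)$, and by induction $D_{2i}\mid r_i$. In particular $\beta^2\equiv\pm4^n$ modulo $D_{2n-2}$, and $D_{2n-2}\leq D^{1/n}\ll E^{1/2}$. For given $(d_i)$, the number of polynomials $R$ is thus at most
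\[
 E^{n-1/2+o(1)}/(D_0D_2\cdots D_{2n-2}).
\]
By Birkhoff's formula for the number of subgroups of each type, $A(L')$ has at most
\[
 E^{o(1)}\prod_id_i^{\lfloor i/2\rfloor}=E^{o(1)}D_1D_3\cdots D_{2n-1}
\]
subgroups. By Lemma \ref{LEM_class}, there are at most $E^{\rho-1+o(1)}/d_1$ pairs with given $(d_i)$. All $d_i$ divide $d_1\ll E$, so summation gives (2).
\end{proof}

\section{Conjugacy classes}\label{SECT_conj}

We treat two arithmetic lattices $\Gamma\subset G$ together. In both, $\Gamma$ meets every component of $G$. Let $\Phi_k$ denote the $k$-th cyclotomic polynomial.

\emph{Case I.} Let $\Lambda$ be an even lattice of signature $(3,b-3)$ with $b\geq7$. Let $\Gamma$ have finite index in the group $O^+(\Lambda)$ of isometries preserving the orientation of positive $3$-spaces, and put $G=\Gamma\cdot O(\Lambda_\R)^0$. Fix an orthogonal decomposition
\[
 \Lambda_\R=P_0\oplus(\R e_+\oplus\R e_-)\oplus N_0,
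\]
where $P_0$ is an oriented positive plane, $e_\pm^2=0$ and $\langle e_+,e_-\rangle=1$. Changing the sign of the form on $\R(e_+-e_-)\oplus N_0$ gives a Euclidean norm $|\cdot|$.

Let $a_t$ multiply $e_\pm$ by $e^{\pm t}$ and fix $P_0\oplus N_0$. Let $M\subset G$ be the subgroup fixing $e_+$ and $e_-$, and let $C=C^*$ be the stabilizer of $P_0$ in $M$. Put $\nu=b-2$. If $m\in M$ has characteristic polynomial $p$ on $P_0\oplus N_0$, put
\[
 \Xi(m)=\disc(p)\prod_{k\geq3,\ \deg\Phi_k\leq b}\operatorname{Res}(p,\Phi_k).
\]

\emph{Case II.} Let $G=SL_\rho^\pm(\R)\rtimes\langle\theta\rangle$ and $\Gamma=GL_\rho(\Z)\rtimes\langle\theta\rangle$, where $\theta$ is the involution $g\mapsto g^{-T}$. Conjugacy of elements $V\theta$ is congruence of matrices $V$. Put
\[
 a_t=\operatorname{diag}(e^{t/2},e^{-t/2},1,\dots,1),\qquad
 \sigma=\Bigl(\begin{pmatrix}0&1\\-\varepsilon&0\end{pmatrix}\oplus1\Bigr)\theta,\qquad \nu=\rho-1.
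\]
Let $M$ be generated by $\sigma$ and the matrices $r1_2\oplus m'$ of determinant $\pm1$, where $r\in\R^\times$. Let $C$ be generated by $\sigma$ and $\pm1_2\oplus O(\rho-2)$. Let $C^*$ consist of the elements $(1_2\oplus c')\sigma\in C$ with $c'+c'^T$ negative definite. If $V\theta\in M$ has lower block $m'$, let $p$ be the characteristic polynomial of $-m'^{-1}m'^T$, and put
\[
 \Xi(V\theta)=\prod_{\deg\Phi_k\leq\rho}\operatorname{Res}(p,\Phi_k).
\]

In both cases put $A=\{a_t\}$. The group $AM$ is open in the centralizer of $A$, and $C$ is a maximal compact subgroup of $M$. For $t>0$, the determinant of $\Ad a_t$ on its expanded subspace is $e^{\nu t}$. Give $C$ volume $1$, and let $\mu$ be the invariant probability measure on $\Gamma\backslash G$. For $c\in C$ put
\[
 J(c)=\bigl|\det(1-\Ad c\mid\operatorname{Lie}M/\operatorname{Lie}C)\bigr| .
\]
We have $J\gg|\Xi|^B$ on $C^*$. In Case I this holds because $J$ is a product of distances between roots of $p$. In Case II it is a product of factors $|1+\zeta\zeta'|$, where $\zeta,\zeta'$ are eigenvalues of $c'$, and $-\operatorname{Re}\zeta\gg|\Xi|$.

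A \emph{class} is a $\Gamma$-orbit of pairs $(\gamma,gAM)$, with $\gamma\in\Gamma$, such that
\[
 g^{-1}\gamma g=a_tc,\qquad t>0,\quad c\in C^*,
\]
for some $g$ in the coset. We call such a $g$ a \emph{frame}. In Case II we also require that $\gamma=V\theta$ and that $V^{-1}V^T$ have irreducible characteristic polynomial. By Kronecker's theorem this is automatic if $\Xi(c)\neq0$.

In Case I, the coset $gAM$ records the two rays $\R_{>0}ge_\pm$. If $\Xi(c)\neq0$, the characteristic polynomial of $\gamma$ is a Salem polynomial times a divisor of $x^2-1$.

In Case II, the classes are exactly the tight Salem lattices, and $\lambda=e^t$. Indeed, $V$ is a positive multiple of a rotation on each negative definite $f$-invariant plane, and it is congruent to the upper block of $a_t\sigma$ on the hyperbolic plane. The coset $gAM$ is unique, and
\begin{equation}\label{EQ_D}
 D=(e^{t/2}-\varepsilon e^{-t/2})^2\,|\det(c'+c'^T)| .
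\end{equation}

If $\Xi(c)\neq0$, then $c$ has an isolated, hence unique, fixed point in the symmetric space $M/C$. So the frames form one coset $gAC$. We write $\vol[\gamma]$ for the volume of $gAC$ modulo the stabilizer of $(\gamma,gAM)$ in $\Gamma$.

\begin{proposition}\label{PROP_count}
Let $0<\eta\leq1/2$, and put $\mathcal E=\eta^{-B}E^{\nu-\kappa}$.
\begin{enumerate}
\item
Let $\psi(t,c)$ be smooth, invariant under conjugation by $C$, of $C^1$-norm at most $\eta^{-1}$, and supported where $h-2\leq t\leq h+1$, $c\in C^*$ and $|\Xi(c)|\geq\eta$. In Case I let $F=\bar F=1$. In Case II let $F$ be a congruence invariant function of $V$ modulo $q\leq\eta^{-1}$, with $|F|\leq1$ and with mean value $\bar F$ on $\mathcal V(\Z/q)$. Then
\[
 \sum_{\mathrm{classes}}\vol[\gamma]\,F(\gamma)\psi(t,c)
 =\bar F\iint\psi(t,c)\,e^{\nu t}J(c)\,dt\,dc+O(\mathcal E).
\]
\item
Let $Z\subset\Gamma\backslash G$ be measurable. Consider the classes with $h-1\leq t\leq h$ and $|\Xi|\geq\eta$ which have a frame $g$ such that $Z$ contains the $\eta$-neighborhood of $\Gamma g\{a_s\mid 0\leq s\leq1\}C^0$. Their number is $\ll\mu(Z)E^\nu+\mathcal E$.
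\item
There are $O(E^\nu)$ classes with $h-1\leq t\leq h$. Of these, $O(\eta^\kappa E^\nu+\mathcal E)$ satisfy $|\Xi|\leq\eta$.
\end{enumerate}
\end{proposition}

The proof uses two lemmas. In Case I we call $\gamma$ \emph{cuspidal at} $x\in G$ if it preserves a totally isotropic rational subspace containing some $v\in\Lambda$ with $0<|x^{-1}v|<1/2$. In Case II we call $\gamma$ cuspidal, at any $x$, if it normalizes a proper parabolic $\Q$-subgroup. Classes with $\Xi\neq0$, and all classes in Case II, are nowhere cuspidal.

By reduction theory \cite{Bo}, $\Gamma\backslash G$ is covered by finitely many Siegel sets $\Omega_0A_0^+K$. Each is attached to a minimal parabolic $\Q$-subgroup with unipotent radical $N$ and connected split torus $A_0$. Write $NZ_G(A_0)=Q_1A_0$, where $Q_1$ is the subgroup on which the roots have absolute value $1$. Then $\Omega_0\subset Q_1$ is compact, $K$ is a maximal compact subgroup, and the simple roots $\alpha_i$ are bounded below on $A_0^+$. Let $\mathcal X_Y\subset\Gamma\backslash G$ be the image of the parts where $\prod\alpha_i\leq Y$. Its injectivity radius is $\gg Y^{-B}$.

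Fix a compact set $\Omega\subset G$ and put $\mathcal B=\Omega a_h\Omega$. The Cartan decomposition gives $\vol\mathcal B\ll E^\nu$.

\begin{lemma}\label{LEM_cusp}
For large $Y$,
\[
 \int_{(\Gamma\backslash G)\setminus\mathcal X_Y}\#\{\gamma\text{ not cuspidal at }x\mid x^{-1}\gamma x\in\mathcal B\}\,dx\leq Y^{-1/3}E^{\nu+o(1)}.
\]
\end{lemma}
\begin{proof}
We follow the idea of \cite[\S3]{FL}. Let $x=pak$ lie in a Siegel set, with $\prod\alpha_i(a)>Y$. If $\gamma$ is not cuspidal at $x$, it normalizes no proper standard parabolic subgroup. In Case I this holds because the first line of the standard isotropic flag contains a lattice vector $v$ with $|x^{-1}v|\ll1/Y$.

Let $\Delta(pak)$ be the determinant of $\Ad a$ on $\operatorname{Lie}N$, so that $dx=\Delta(a)^{-1}dp\,da\,dk$. Put $\Gamma_1=\Gamma\cap Q_1$. Conjugation by $x^{-1}$ maps compact subsets of $Q_1$ into uniformly bounded sets. Hence, for $y=p'a'k'$ and a bounded thickening $\mathcal B'$ of $\mathcal B$,
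\[
 \#\{\gamma_1\in\Gamma_1\mid x^{-1}\gamma_1y\in\mathcal B\}
 \ll\Delta(a)\int_{Q_1}1_{\mathcal B'}(qa^{-1}a')\,dq\ll\Delta(y)E^\nu .
\]
The last step thickens $\mathcal B'$ once more and uses the formula for $dx$.

The Bruhat cells are indexed by $w\in N_G(A_0)/Z_G(A_0)$. Let $n_w(x)$ be the number of $\gamma$ in the cell of $w$ with $x^{-1}\gamma x\in\mathcal B$. These $\gamma$ satisfy $\Delta(\gamma x)\gg E^{-B}\Delta(x)$. So for $s>0$,
\[
 n_w(x)\ll E^{\nu+Bs}\Delta(a)^{-s}\sum_\gamma\Delta(\gamma x)^{1+s},
\]
where $\gamma$ runs over the elements of $\Gamma$ in the cell, modulo $\Gamma_1$.

The sum is part of an Eisenstein series, and it converges locally uniformly by Godement's criterion. It changes by a bounded factor when $x$ is multiplied on the left by a bounded element of $N$. So it is comparable to its average over $(\Gamma\cap N)\backslash N$. By unfolding, this average is homogeneous in $a$, of weight $\Delta(a)^{1/2}\Delta(waw^{-1})^{1/2+s}$. Therefore
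\[
 n_w(x)\ll_s E^{\nu+Bs}\Delta(a)\prod_{\alpha>0,\ w\alpha<0}\alpha(a)^{-1}.
\]
Replacing $\gamma$ by $\gamma^{-1}$ gives the same bound with $w^{-1}$ in the product.

Write $w=w_1w_2$, where $w_1$ is in the Weyl group and $w_2$ is a diagram automorphism of order at most $2$. Let $I$ be the set of simple roots in a reduced word for $w_1$. The two products together involve every root in $I\cup w_2I$. This union contains all simple roots, since otherwise $\gamma$ would normalize a proper standard parabolic subgroup. The geometric mean of the two bounds is thus $\ll E^{\nu+Bs}\Delta(a)\prod\alpha_i(a)^{-1/2}$. Integration gives the lemma.
\end{proof}

\begin{lemma}\label{LEM_frame}
There is a neighborhood $\mathcal O$ of $1\in G$ with the following property. Every class has a frame $g$ such that $\gamma$ is not cuspidal on $g\mathcal O$, and $g\mathcal O$ injects into $Z_\Gamma(\gamma)\backslash G$.
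\end{lemma}
\begin{proof}
An element of $\Gamma$ which is conjugate to an element close to $1$ is unipotent, as its characteristic polynomial is integral. In Case II, a unipotent element of $Z_\Gamma(\gamma)$ lies in a field, so it is trivial.

In Case I, let $\gamma'\neq1$ be a unipotent element of $Z_\Gamma(\gamma)$. The image of the last nonzero power of $\log\gamma'$ is a totally isotropic rational subspace preserved by $\gamma$. So any frame will do if $\gamma$ preserves no such subspace.

Suppose that it preserves one. Let $\delta$ be an eigenvalue of $\gamma$ on $gP_0$, and let $W\subset\Lambda_\Q$ be the primary component of $\delta$. The Salem component is irreducible, and the remaining components other than $W$ are definite. So every invariant totally isotropic subspace lies in $W$, and $\delta$ is a root of unity. Its order is $1$, $2$, $3$, $4$ or $6$, because the eigenspaces of the conjugates other than $\delta^{\pm1}$ are definite.

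Put $T=\Lambda\cap W$. Each invariant positive plane $P\subset W_\R$ is of the form $gP_0$ for a frame $g$, and $|v|_P:=|g^{-1}v|$ depends only on $P$ for $v\in T$. We claim that $P$ can be chosen with $|v|_P\geq1$ for all nonzero $v\in T$. Note that $|v|_P^2\geq|v^2|$.

If $\delta=\pm1$, take a maximal even overlattice of $T$. It is $U\oplus T'$ or $U^2\oplus T'$, where $U$ is the hyperbolic plane and $T'$ is anisotropic. Choose $P$ to contain a vector of square $2$ from each copy of $U$. This proves the claim in this case.

Otherwise $W$ is a hermitian space of signature $(1,*)$, and the planes $P$ form a ball. If $|v|_P,|v'|_P<1$, then all $\langle\gamma^iv,\gamma^jv'\rangle$ vanish. So $v$ and $v'$ lie on the same isotropic $\Q(\delta)$-line. For each such line, the set of $P$ at which it contains a vector of $T$ with $0<|v|_P<1$ is a proper open subset of the ball. These sets are disjoint, so they cannot cover the ball. This proves the claim.

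For this frame, $\gamma$ is not cuspidal near $g$. Let $\gamma'\in Z_\Gamma(\gamma)$ with $g^{-1}\gamma'g$ close to $1$. Being unipotent, $\gamma'$ is trivial on the components other than $W$. Hence $\gamma'-1$ maps $(\det\Lambda)T^*$ into $T$. By the claim and Mahler's transference theorem, $W$ is spanned by vectors of $T^*$ of bounded length. Their images are too short to be nonzero, so $\gamma'=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP_count}]
Let $H$ be $C$ or $M$. Let $y$ run over a small smooth section of $G\to G/AH$ through $1$, and consider the map
\[
 (y,t,m)\longmapsto g=yzy^{-1},\qquad z=a_tm,\quad h-2\leq t\leq h+1.
\]
If $H=C$, let $m\in C^*$ satisfy $|\Xi(m)|\geq\eta$. If $H=M$, let $m$ lie in a fixed compact neighborhood of the closure of $C^*$.

This map is injective. Indeed, $g$ determines the subspaces on which $\Ad g$ has large, bounded and small eigenvalues, and hence determines $yAM$. If $H=C$, the unique fixed point of $m$ in $M/C$ then determines $yAC$. The differential is given by
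\[
 dg\,g^{-1}=\Ad y\bigl((1-\Ad z)(y^{-1}dy)+dz\,z^{-1}\bigr),
\]
and there is a similar formula for $g^{-1}dg$. On $\operatorname{Lie}G/\operatorname{Lie}AH$, the inverse of $1-\Ad z^{\pm1}$ has norm $\ll\eta^{-B}$. The Jacobian is $e^{\nu t}J_H(m)(1+O(E^{-1/2}))$, where $J_C=J$ and $J_M=1$.

Take a smooth probability density $\beta(y)$ and a smooth function $\psi(t,m)$, both supported in this region and of $C^1$-norm $\eta^{-O(1)}$. Put $\phi(g)=\beta(y)\psi(t,m)$. Then $\phi$ is supported in a set $\mathcal B$ as above. It has Lipschitz constant $\eta^{-O(1)}$ under both left and right translations. Define
\[
 \mathcal K(x)=\sum_{\gamma\in\Gamma}F(\gamma)\phi(x^{-1}\gamma x).
\]
We claim that for $x\in\mathcal X_Y$,
\begin{equation}\label{EQ_K}
 \mathcal K(x)=\frac{\bar F}{\vol(\Gamma\backslash G)}\int_G\phi+O\bigl((Y/\eta)^BE^{\nu-\kappa}\bigr).
\end{equation}
Split the sum into cosets of the principal congruence subgroup $\Gamma(q)$, with $\Gamma(q)=\Gamma\cap G^0$ in Case I. Convolve $\phi$ on both sides with a bump function of radius $r\ll Y^{-B}$. There are $O(Y^BE^\nu)$ nonzero terms, so this changes $\mathcal K(x)$ by $O(r(Y/\eta)^BE^\nu)$.

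Each smoothed sum is the integral of $\phi$ against a matrix coefficient of two bump functions on $\Gamma(q)\backslash G$. The group $G^0$ is simple of real rank at least $2$. So the matrix coefficients of smooth vectors, in unitary representations without invariant vectors, are $O(\|g\|^{-\kappa})$ times Sobolev norms, uniformly in the representation \cite[\S3]{KS}. The constant functions give the main term in \eqref{EQ_K}, and the rest is $O((r\eta)^{-B}E^{\nu-\kappa})$. Taking $r=Y^{-B}E^{-\kappa'}$ with $\kappa'$ small proves \eqref{EQ_K}.

Let $H=C$. No term of $\mathcal K$ is cuspidal. Take $Y$ to be a small power of $E$, and use \eqref{EQ_K} and Lemma \ref{LEM_cusp}. For any measurable $Z$ we get
\[
 \int_Z\mathcal K=\bar F\mu(Z)\iint\psi\,e^{\nu t}J\,dt\,dc+O(\mathcal E).
\]
By unfolding, the left side is
\[
 \sum_{\mathrm{classes}}F(\gamma)\psi(t,c)\iint\beta(y)\,1_Z(\Gamma gzy^{-1})\,dy\,dz,
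\]
where $gz$ runs over $gAC$ modulo the stabilizer. The choice $Z=\Gamma\backslash G$ gives (1).

For (2), take $F=1$, take $0\leq\psi\leq1$ equal to $1$ on the classes in question, and take $\beta$ supported in the $\eta$-ball. Each of these classes contributes $\gg1$. This is because the finite subgroups of $\Gamma$ have bounded order, and the nonzero translation lengths in the stabilizers are bounded below.

For (3), let $H=M$ and $F=1$, and fix $\beta$ positive near $1$. Let $0\leq\psi\leq1$ equal $1$ where $h-1\leq t\leq h$, $m$ is near $C^*$ and $|\Xi|\leq\eta$, and let it vanish where $|\Xi|\geq2\eta$. Keep only the non-cuspidal terms of $\mathcal K$. By Lemma \ref{LEM_frame}, each class with $|\Xi|\leq\eta$ contributes $\gg1$ to the integral of this sum. By \eqref{EQ_K} and Lemma \ref{LEM_cusp}, the integral is $\ll\int_G\phi+\mathcal E$.

The function $\Xi$ is real analytic and vanishes identically on no component meeting $C^*$. So $\int_G\phi\ll\eta^\kappa E^\nu$. Omitting the condition on $\Xi$ gives the bound $O(E^\nu)$.
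\end{proof}

\section{K3 surfaces}\label{SECT_k3}

We use the Torelli theorem and the surjectivity of the period map for marked K3 surfaces with a K\"ahler class \cite[Chap.\ VIII]{BHPV}. Consider Case I with $\Lambda$ the K3 lattice and $\Gamma=O^+(\Lambda)$.

Let $(X,\varphi)$ have positive entropy. The period plane of $X$ and a K\"ahler class span an oriented positive $3$-space. Choose a marking which matches this orientation with that of $P_0\oplus\R(e_++e_-)$. It is unique up to $\Gamma$. Put $\gamma=\varphi^*$. Take $g\in G$ sending $P_0$ to the period plane, and sending $e_\pm$ to eigenvectors for $\lambda^{\pm1}$ on the boundary of the positive cone. This defines a class with $t=\log\lambda$, which is constant under deformation.

For a class $(\gamma,gAM)$, let $\mathcal D$ be the set of planes $gP_0$, where $g$ runs over its frames. It is the fixed locus of an isometry of the Hermitian symmetric space $M/C$, so it is a connected complex manifold. The vectors orthogonal to all $P\in\mathcal D$ form a space of signature $(1,*)$. The roots in this space divide its positive cone, the one containing $g(e_++e_-)$, into \emph{chambers}.

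\begin{proposition}\label{PROP_torelli}
Each $\gamma$-invariant chamber determines a deformation class of pairs $(X,\varphi)$ with the given class, and all such deformation classes arise in this way. The closure of an invariant chamber contains $ge_+$ and $ge_-$. In particular, the number of invariant chambers is bounded.
\end{proposition}
\begin{proof}
Take $\xi$ in an invariant chamber. Remove from $\mathcal D$ the planes $P$ for which some root is orthogonal to $P$ and to a point of the segment $[\xi,\gamma\xi]$. This removes a locally finite union of proper analytic subsets, so the remainder is connected. It carries a family of marked K3 surfaces on which $\xi$ and $\gamma\xi$ are K\"ahler classes. By the Torelli theorem, $\gamma$ is induced by an automorphism of this family. The very general member does not depend on $\xi$.

Conversely, $\varphi$ extends over its fixed locus in the Kuranishi space of $X$, which is open in $\mathcal D$. So after a deformation the period is very general in $\mathcal D$. Then the K\"ahler cone is determined by a chamber, which is invariant, and $(X,\varphi)$ belongs to the above family.

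The vectors $\lambda^{-j}\gamma^{\pm j}\xi$ tend to positive multiples of $ge_\pm$. Hence the closure of the chamber contains $g(e_++e_-)$. The roots whose walls pass through this point lie in a negative definite space, so their number is bounded.
\end{proof}

Let $L$ be a Salem lattice, and let $v_\pm$ be eigenvectors for $\lambda^{\pm1}$ with $\langle v_+,v_-\rangle>0$. Following \cite{M2}, we call $L$ \emph{obstructed} if it has a root $r$ with $\langle r,v_+\rangle\langle r,v_-\rangle<0$.

\begin{proposition}\label{PROP_salem}
The number of deformation classes containing a pair with $(S_X,\varphi^*)\cong(L,f)$ and $\varphi^*\omega_X=\varepsilon\omega_X$ is at most $m(L)$. It is $0$ if $L$ is obstructed. It is $m(L)$ if $L$ is unobstructed and $\lambda$ is primitive.
\end{proposition}
\begin{proof}
For such a pair, $\varphi^*=\varepsilon$ on the transcendental lattice $T$. The two positive cones of $L$ are exchanged by $-1$. So the relevant classes correspond to the triples counted by $m(L)$, modulo the automorphisms of $(L,f)$ preserving a positive cone. If $\lambda$ is primitive, these automorphisms are the powers of $f$. They act trivially on the triples, since $\varepsilon$ preserves the orientation of $T$.

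The very general period in $\mathcal D$ has Picard lattice $L$. By irreducibility, no root of $L$ is orthogonal to $v_+$ or $v_-$. So there is one invariant chamber if $L$ is unobstructed, and none otherwise.
\end{proof}

\section{Proof of Main Theorem}\label{SECT_proof}

Only finitely many classes have bounded $t$, because finitely many semisimple conjugacy classes of $\Gamma$ have a given characteristic polynomial. So it suffices to count in the range $h-1<t\leq h$ and to sum.

\subsection{Projective case}

We use Case II, so $\nu=\rho-1$. Put
\[
 N^*=N_{\rho,\varepsilon}(h)-N_{\rho,\varepsilon}(h-1),\qquad I(h)=\int_{h-1}^he^{dt}\,\frac{dt}t .
\]
We show that there are numbers $c(Y)$, independent of $h$, such that
\begin{equation}\label{EQ_approx}
 N^*=c(Y)I(h)+O\bigl(Y^{-1}E^{d+o(1)}+Y^BE^{d-\kappa}\bigr)
\end{equation}
whenever $Y\geq2$ is at most a small fixed power of $E$. We call errors of this size negligible.

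\subsubsection{Reduction to Seifert forms}
By Proposition \ref{PROP_salem} and Lemma \ref{LEM_tight}, a primitive $\lambda$ contributes
\[
 \sum_{L'}\sum_{L\supset L'}\frac{m(L)}{\ell(L)}
\]
to $N^*$. Here $L'$ runs over the tight Salem lattices with this $\lambda$, and $L$ over the unobstructed even overlattices of $L'$. A non-primitive $\lambda$ contributes at most $O(h)$ times this sum.

We have $\ell(L)\geq[L:L']$. By Lemmas \ref{LEM_m} and \ref{LEM_sums}(2), the terms with $[L:L']>Y$ are negligible. Let $V$ be the Seifert matrix of $L'$, and put
\[
 W(V)=\sum_{[L:L']\leq Y}\frac{m(L)}{\ell(L)}\leq Y^\rho E^{d-\nu+o(1)},
\]
where obstructed $L$ are now included. Any set of at most $Y^{-\rho-1}E^{\nu+o(1)}+Y^{O(1)}E^{\nu-\kappa}$ classes $V$ is therefore negligible.

Let $\eta=Y^{-B_1}$ with $B_1$ large. By Lemma \ref{LEM_sums}(1), the classes with non-primitive $\lambda$ are negligible. So are those with $u(D)>\eta^{-1}$, since there are $O(\eta^{1/3}E)$ such values of $D$. By Proposition \ref{PROP_count}(3), so are those with $|\Xi|\leq2\eta$. By Proposition \ref{PROP_count}(1), so are those with $t$ within $\eta$ of $h-1$ or $h$.

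\subsubsection{Obstructing roots}
Suppose that $|\Xi|\geq\eta$, and that an overlattice of index $k\leq Y$ has an obstructing root $r$. In a frame, write $kr\in L'$ as $(v_1,v_2,v')$. Then
\[
 -2k^2=2(e^{t/2}-\varepsilon e^{-t/2})v_1v_2+v'^T(c'+c'^T)v',
\]
and both terms are non-positive. Thus $|v'|\ll Y/\eta$. After moving the frame along $A$, we also have $|v_1|,|v_2|\ll YE^{-1/4}$.

Let $\eta'=Y^{-B_2}$ with $B_2$ much larger than $B_1$. Regard $\Gamma\backslash G$ as the space of unimodular lattices in $\R^\rho$. Let $Z$ be the set of lattices having a nonzero vector with $|v_1|,|v_2|\ll\eta'Y/\eta$ and $|v'|\ll Y/\eta$. Siegel's mean value formula gives $\mu(Z)\ll\eta'^2(Y/\eta)^\rho$. Proposition \ref{PROP_count}(2), applied with $\eta'$, shows that these classes are negligible.

If $\lambda$ is primitive, the stabilizer of the class is $\pm\langle V\theta\rangle$, and $\vol[\gamma]=t/2$. Hence, up to a negligible error,
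\begin{equation}\label{EQ_smooth}
 N^*=\sum_{u\leq1/\eta}\ \sum_{u(D)=u}\vol[\gamma]\,W(V)\,\frac2t\,\psi_1(t-h)\psi_2(c).
\end{equation}
Here $\psi_1$ and $\psi_2$ are smooth cutoffs at scale $\eta$ for the interval $[-1,0]$ and for the set $\{c\in C^*\mid|\Xi|\geq2\eta\}$.

\subsubsection{Periodic weights}
Fix $u$. All indices $k$ satisfy $k^2\mid u$. So the overlattices $L$, the numbers $\ell(L)$, and the isometry classes of $L\otimes\Z_p$ for $p\mid2u$ depend only on $V$ modulo a fixed power of $2u$. By \eqref{EQ_D} we have $D\gg\eta E$ in \eqref{EQ_smooth}, so $D>3u$.

By Lemma \ref{LEM_m}, for $\rho\leq18$ the function $W(V)1_{u(D)=u}$ therefore equals
\begin{equation}\label{EQ_W}
 W_u(V)\sum_{i^2\mid D/u}\mu(i).
\end{equation}
Here $\mu(i)$ is the M\"obius function. The function $W_u$ is congruence invariant and periodic, its modulus and size are $(2u)^{O(1)}$, and it vanishes unless $u\mid D$ and $(D/u,2u)=1$. For $\rho=20$ the expression \eqref{EQ_W} is multiplied by
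\begin{equation}\label{EQ_Lfactor}
 D^{1/2}\sum_{(j,2u)=1}\Bigl(\frac{-D}j\Bigr)\frac1j .
\end{equation}

We truncate both sums at $Y_1=Y^{B_3}$, with $B_3$ large. By Jutila's theorem \cite{J}, we have $\sum_\chi|\sum_{j\leq y}\chi(j)|^2\leq x^{1+o(1)}y$, where $\chi$ runs over the real non-principal characters of modulus at most $x$. By partial summation and the Cauchy--Schwarz inequality,
\[
 \sum_{D\ll E}\ \Bigl|\sum_{j>Y_1,\ (j,2u)=1}\Bigl(\frac{-D}j\Bigr)\frac1j\Bigr|\leq uE^{1+o(1)}Y_1^{-1/2}.
\]
Truncating \eqref{EQ_W} affects only $O(E/Y_1)$ values of $D$, and changes the sum over $i$ by at most $E^{o(1)}$. By Lemma \ref{LEM_sums}(1), both truncation errors are negligible.

Recall that $-D=\det(V+V^T)$, and that $D^{1/2}$ is a smooth function of $(t,c)$ by \eqref{EQ_D}. So \eqref{EQ_smooth} is now a combination of $Y^{O(1)}$ sums as in Proposition \ref{PROP_count}(1), with moduli $Y^{O(1)}$ and coefficients $Y^{O(1)}E^{d-\nu}$. Each main term is a constant times $\int\psi_1(t-h)e^{dt}dt/t$, up to a relative error $O(E^{-1})$.

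The sum $c(Y)$ of these constants is independent of $h$. Since $N^*\leq E^{d+o(1)}$, replacing the integral by $I(h)$ causes a negligible error. This proves \eqref{EQ_approx}.

\subsubsection{The constant}
Let $Y\leq Y'\leq2Y$. Apply \eqref{EQ_approx} to $Y$ and $Y'$, with $E$ a large fixed power of $Y$. This gives $|c(Y)-c(Y')|\ll Y^{-1/2}$. So $c(Y)=c_{\rho,\varepsilon}+O(Y^{-1/2})$ for some constant $c_{\rho,\varepsilon}$. Taking $Y$ to be a small power of $E$ now gives
\[
 N^*=c_{\rho,\varepsilon}I(h)+O(E^{d-\kappa}).
\]

It remains to prove $c_{\rho,\varepsilon}>0$. Repeat the argument with $W$ replaced by the indicator function of $u(D)=1$. We find that the number of unobstructed tight lattices with $\lambda$ primitive and $D$ odd and square-free is asymptotic to
\[
 2\prod_p(1-\pi_p)\int_{C^*}J\,dc\int_{h-1}^he^{\nu t}\,\frac{dt}t .
\]
Here $\pi_2$ is the proportion of $V\in\mathcal V(\Z/2)$ with $2\mid D$. For odd $p$, $\pi_p$ is the proportion of $V\in\mathcal V(\Z/p^2)$ with $p^2\mid D$.

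Diagonal matrices show that $\pi_p<1$ for odd $p$. Sums of blocks $\left(\begin{smallmatrix}1&1\\0&\pm1\end{smallmatrix}\right)$ show that $\pi_2<1$. As a function of the coordinates of $\chi$, the coefficient $r_0$ is linear in $r_1$ with slope $4$. So \eqref{EQ_FRS} gives $\pi_p\ll p^{-2}$, and the product is positive.

For any $s>0$, almost all of these lattices have $D>E^{1-s}$, by Lemma \ref{LEM_sums}(1). Lemma \ref{LEM_m} and Siegel's lower bound for class numbers then give $N^*\gg E^{d-s}$. Hence $c_{\rho,\varepsilon}>0$, and part (1) is proved.

\subsection{General case}

We work in Case I for any $\Lambda$. The $(-1)$-eigenlattice of an involution of $\Lambda$ has bounded determinant. So there is $B_0\geq2$ such that this eigenlattice, if negative definite, contains a vector with $0<-v^2\leq B_0$.

Call a class \emph{simple} if the following hold:
\begin{enumerate}
\item[(a)] $\Xi\neq0$;
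\item[(b)] $\Lambda\cap gN_0$ contains no vector with $0<-v^2\leq B_0$;
\item[(c)] the stabilizer of $(\gamma,gAM)$ in $\Gamma$ is $\langle\gamma\rangle$.
\end{enumerate}
A simple class has $\vol[\gamma]=t$. Under (a), the plane $gP_0$ lies in the Salem component of $\gamma$. The orthogonal complement of this component is spanned by $\Lambda\cap gN_0$, and $\gamma$ acts on it with distinct eigenvalues $\pm1$.

\begin{proposition}\label{PROP_simple}
There are $O(E^{\nu-\kappa})$ non-simple classes with $t\leq h$. For each component $C'$ of $C$, the number of simple classes with $t\leq h$ and $c\in C'$ is
\[
 \Bigl(\int_{C'}J\,dc\Bigr)\Li(E^\nu)+O(E^{\nu-\kappa}).
\]
\end{proposition}
\begin{proof}
Let $\eta$ be a small negative power of $E$. Proposition \ref{PROP_count}(3) disposes of the classes with $|\Xi|\leq2\eta$.

Let $Z$ be the set of $x$ for which there is $v\in\Lambda$ with $0<-v^2\leq B_0$ such that the projection of $x^{-1}v$ to $P_0\oplus\R(e_++e_-)$ is $O(\eta)$. These $v$ form finitely many $\Gamma$-orbits, and their stabilizers have finite covolume. So unfolding gives $\mu(Z)\ll\eta^3$. Proposition \ref{PROP_count}(2) now disposes of the classes violating (b).

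Assume (a) and (b). An element of finite order in the stabilizer fixes $ge_+$, so it is trivial on the Salem component. It acts by signs on the remaining eigenlines of $\gamma$, so it is trivial by (b). Hence the stabilizer is infinite cyclic. If (c) fails, then $\gamma$ is a power of an element defining a class with $t\leq h/2$. There are $O(hE^{\nu/2})$ such classes.

Finally, apply Proposition \ref{PROP_count}(1) to smooth approximations, from above and below, of $1/t$ times the indicator function of $[h-1,h]\times\{c\in C'\mid|\Xi|\geq2\eta\}$.
\end{proof}

Put $r=b-4$. The group $C$ is $SO(2)\times O(r)$ or $SO(2)\times SO(r)$. For $c=(\delta,c')$ we have $J(c)=|\det(1-\delta c')|^2$. Hence
\[
 \int_{SO(2)}J\,d\delta=\sum_{j=0}^r\bigl(\operatorname{trace}{\textstyle\bigwedge^j}c'\bigr)^2 .
\]
The exterior powers are irreducible under $O(r)$. They remain irreducible under $SO(r)$, except that the middle one splits into two inequivalent parts when $r$ is even. By the orthogonality of characters,
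\begin{equation}\label{EQ_J}
 \int_CJ\,dc=\begin{cases}b-2&\text{if $b$ is even and }\Gamma\subset SO(\Lambda),\\ b-3&\text{otherwise.}\end{cases}
\end{equation}

Now let $\Lambda$ be the K3 lattice and $\Gamma=O^+(\Lambda)$. Then $\nu=20$ and $\int_CJ=19$. The identity component contributes $20/2=10$, and the other component contributes $9$.

For a simple class, $\mathcal D$ is a point and the Picard lattice is $\Lambda\cap gN_0$. It is negative definite, of rank $0$ if $\det\gamma=1$ and of rank $2$ if $\det\gamma=-1$. It has no roots, so the class carries exactly one deformation class by Proposition \ref{PROP_torelli}. Every other class carries a bounded number. Part (2) follows from Proposition \ref{PROP_simple}. \qed

\section{Applications}\label{SECT_app}

First we consider how often an entropy is repeated. There are $O(e^{10h})$ Salem numbers $\lambda\leq e^h$ of degree at most $20$. The same bound holds for those of degree $22$ which occur on K3 surfaces, because the absolute values of their minimal polynomials at $\pm1$ are squares \cite{GM}. Similarly, only $O(e^{19h/2})$ Salem numbers occur in $N_{20,\varepsilon}(h)$, since $R(-2)=\pm\beta^2$. Main Theorem therefore gives the following.

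\begin{theorem}
For large $h$, some Salem number $\lambda\leq e^h$ is the spectral radius of $\gg e^{10h}/h$ pairwise non-isomorphic pairs $(X,\varphi)$ with Picard number $0$. The same statement holds for symplectic automorphisms of projective K3 surfaces with Picard number $20$.
\end{theorem}

Next we turn to compact irreducible hyperk\"ahler manifolds. An automorphism need not be determined by its action on $H^2$, so we count these actions.

\begin{theorem}
Fix a deformation type with second Betti number $b\geq7$ and monodromy group $\Gamma$. Consider the pairs $(X,\varphi^*|_{H^2})$, where $X$ is non-projective of this type and $\varphi\in\Aut(X)$ has spectral radius in $(1,e^h]$ on $H^2$. The number of their isomorphism classes is
\[
 m\Li(e^{(b-2)h})+O(e^{(b-2-\kappa)h}),
\]
where $m=b-2$ if $b$ is even and all elements of $\Gamma$ have determinant $1$, and $m=b-3$ otherwise.
\end{theorem}
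\begin{proof}
Let $\Lambda$ be the Beauville--Bogomolov lattice, rescaled to be even. Fix a component of the moduli space of marked manifolds. We use the following facts \cite{V,Ma,AV}.
\begin{enumerate}
\item The stabilizer $\Gamma$ of the component has finite index in $O^+(\Lambda)$.
\item The marked manifolds with a given period correspond, by their K\"ahler cones, to the chambers cut out of the positive cone by the MBM classes of type $(1,1)$.
\item An element of $\Gamma$ preserving the period and the K\"ahler cone is induced by an automorphism.
\item The primitive MBM classes have bounded square.
\end{enumerate}
Take $B_0$ larger than the bound in (4). A pair defines a class as in Section \ref{SECT_k3}.

The eigenvalue of $\varphi^*$ on the symplectic form is not a root of unity. Otherwise the Picard lattice would contain the Salem component, and $X$ would be projective by Huybrechts' criterion. So this eigenvalue is a conjugate of $\lambda$, and the class determines the period.

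The number of invariant chambers is bounded, as in Proposition \ref{PROP_torelli}. A simple class has exactly one chamber, and its Picard lattice is negative definite. The theorem follows from Proposition \ref{PROP_simple} and \eqref{EQ_J}.
\end{proof}

For example, the main term for manifolds of K3$^{[k]}$ type is $20\Li(e^{21h})$ for every $k\geq2$.

\end{document}
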